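\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\numberwithin{equation}{section}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\whW}{\widehat{W}}
\newcommand{\wtCF}{\widetilde{CF}}
\newcommand{\wtHF}{\widetilde{HF}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Wh}{Wh}

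\begin{document}

\title[Fillings of unit cotangent bundles and circle actions]
{Diffeomorphism type of fillings of unit cotangent bundles
with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every closed, connected manifold $Q$ of positive dimension, the unit
cotangent bundle of $Q\times S^1$ has a unique Stein filling up to
diffeomorphism. We prove this for a larger class of manifolds with
a circle action, which contains the lens spaces. Uniqueness
among all symplectically aspherical fillings is obtained, for instance,
whenever $Q$ is simply connected.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
Let $L$ be a closed, connected manifold of dimension~$n$. Its unit
cotangent bundle $ST^*L$ carries a canonical contact structure, and the
disc bundle $DT^*L$ is a Stein filling of it. We ask whether there
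are fillings of any other diffeomorphism type. Since a strong symplectic
filling $(W,\omega)$ can always be blown up, one considers
Stein fillings or, more generally, symplectically
aspherical ones, where $\omega$ vanishes on $\pi_2(W)$.

For $L=S^2$ and $L=T^2$ there are no other such fillings, by the work of
McDuff~\cite{mcdu90} and Wendl~\cite{wend10}, respectively. The same was
shown for all higher-dimensional tori by Geiges--Kwon--Zehmisch~\cite{gkz}
and by Bowden--Gironella--Moreno~\cite{bgm}. The main result
of~\cite{gkz}, Theorem~1.3 of that paper, concerns products
$L=Q\times S^1$. Its first part determines the \emph{homotopy type} of the
Stein fillings when $\dim Q\geq3$, $\chi(Q)=0$, and $Q$ is aspherical or
has an aspherical surface as a factor. Its second part determines the
diffeomorphism type of the symplectically aspherical fillings when $Q$ is a
product of spheres and unitary groups with a circle among the factors.

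We remove all assumptions on $Q$ from the first part, and we
replace homotopy equivalence by diffeomorphism.

\begin{thm}
\label{thm:product}
Let $Q$ be any closed, connected manifold of positive dimension. Then every
Stein filling of $ST^*(Q\times S^1)$ is diffeomorphic to
$DT^*(Q\times S^1)$.
\end{thm}

Results of this kind in higher dimensions go back to the theorem of
Eliashberg--Floer--McDuff~\cite{mcdu91} on fillings of the sphere, which was
extended to many subcritically fillable manifolds by
Barth--Geiges--Zehmisch~\cite{bgz}. Unit cotangent bundles of odd-dimensional
spheres were treated by Kwon--Oba~\cite{kwob} and
Bimmermann--Stratmann--Zehmisch~\cite{bsz}. Zhou \cite{zhouVD,zhouIF}
developed an approach through symplectic cohomology, which covers further
cotangent bundles with abelian fundamental group. In these papers one
first shows that the filling differs from the standard one by an
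$h$-cobordism. That cobordism is then a product because the
Whitehead group $\Wh(\pi_1)$ is known, or assumed, to vanish.
In Theorem~\ref{thm:product} the fundamental group of $Q$ is arbitrary, so
we have to compute the Whitehead torsion.

The proof uses the product structure only through the rotation
of the circle factor. Call a smooth action $\varphi^t$ of $S^1=\R/\Z$
on $L$ \emph{incompressible} if, whenever $\varphi^a(q)=q$ with $0<a\leq1$,
the loop $t\mapsto\varphi^t(q)$, $t\in[0,a]$, is not null-homotopic.
Lens spaces, compact Lie groups that are not simply connected, and
principal circle bundles over aspherical manifolds all have such actions;
see Example~\ref{ex:actions}. An incompressible action determines a section
of $ST^*L$, and hence an inclusion of $L$ into any filling. Recall also
that a closed, oriented manifold $Q$ is \emph{rationally inessential} if its
fundamental class maps to zero in $H_*(B\pi_1(Q);\Q)$.

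\begin{thm}
\label{thm:main}
Let $L$ be a closed, connected manifold of dimension $n\geq3$.

\vspace{1mm}

(a) If $L$ admits an incompressible circle action, then every Stein filling
of $ST^*L$ is diffeomorphic to $DT^*L$.

\vspace{1mm}

(b) Let $L=Q\times S^1$, and let $W$ be a symplectically aspherical filling
of $ST^*L$. Assume one of the following:
\begin{itemize}
\item[(i)] $Q$ is orientable and rationally inessential.
\item[(ii)] $Q=N\times S^1$ for some manifold $N$.
\item[(iii)] The circle $\{q\}\times S^1$ is not null-homotopic in $W$.
\end{itemize}
Then the inclusion $L\rightarrow W$ is an isomorphism on homology, and it is
surjective on $\pi_1$ with perfect kernel. If this kernel is trivial, as it
must be when $\pi_1(Q)$ has no non-trivial perfect subgroup, then $\Int(W)$ is
diffeomorphic to $T^*L$. If in addition $\Wh(\pi_1(L))=0$, then $W$ is
diffeomorphic to $DT^*L$.
\end{thm}

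By part~(b), the symplectically aspherical filling of $ST^*(Q\times S^1)$
is unique up to diffeomorphism for every simply connected $Q$, and for every
product of a simply connected manifold with a torus. This contains
the second part of \cite[Theorem~1.3]{gkz}. In case~(ii), the isomorphism
on integral homology and the surjectivity on $\pi_1$ are due to
\cite{gkz,bgm}, and we use the former. Part~(a) also shows that lens spaces are
distinguished by the contact structures on their unit cotangent bundles
(Corollary~\ref{cor:lens}).

\begin{rem}
We do not prove Theorem~\ref{thm:product} for all symplectically
aspherical fillings. For fillings that are not Stein, our arguments
leave three possibilities open: the circle factor might be null-homotopic
when (i) and (ii) fail, the perfect kernel might be non-trivial, and
the Whitehead torsion might be non-zero.
\end{rem}

Here is an outline of the proof of~(a). The circle action lifts to $T^*L$ with
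momentum map~$\mu$. It is not known to extend over~$W$, but we show
in Section~\ref{subsection:units} that its Seidel elements~\cite{seid97} still
exist there. They force the Floer complex of a Hamiltonian equal to $\mu$ at
infinity, which computes $H^*(W,L)$, to be acyclic. If $\mu$ is cut off very
close to the skeleton of~$W$, this complex is even acyclic in short action
windows (Section~\ref{subsection:depth}). After a generic perturbation, the
trajectories inside such a window do not see the fundamental group
(Section~\ref{subsection:local}), so the torsion vanishes.
The idea of computing Whitehead torsion from an action filtration is due to
Abouzaid--Kragh~\cite{abkr18}. Kim~\cite{kim} has used the simple
connectivity of generators of the Fukaya category to a similar effect for
closed Lagrangians in Weinstein manifolds.

For (b) we use the holomorphic spheres of \cite{gkz,bgm}
(Section~\ref{subsection:annuli}). The new step is an argument in
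$S^1$-equivariant Floer theory that excludes bubbling
(Section~\ref{subsection:survive}). The proofs are
completed in Section~\ref{sec:proof}.

We write $M=ST^*L$ and $\pi=\pi_1(L)$, and we assume $n\geq3$ unless
stated otherwise, so that $\pi_1(M)=\pi$. Fillings are connected.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Circle actions and Floer complexes}
\label{sec:floer}
\subsection{Incompressible actions}
\label{subsection:actions}
The orbits $t\mapsto\varphi^t(q)$, $t\in[0,1]$, of a circle action on $L$
represent a central element $\gamma\in\pi$. If the action is incompressible,
then $\gamma\neq1$ and there are no fixed points.

\begin{ex}
\label{ex:actions}
(1) If $\gamma$ has infinite order, the action is incompressible, since
any of the loops in the definition has an iterate that represents a
positive power of~$\gamma$. This covers $Q\times S^1$, mapping tori of
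periodic diffeomorphisms, and principal circle bundles over aspherical
manifolds.

(2) A free action with $\gamma\neq1$ is incompressible. In a compact, connected
Lie group that is not simply connected, some circle factor of a
maximal torus acts in this way.

(3) For a lens space $L(m;q_1,\ldots,q_k)$ with $m,k\geq2$ and $0<q_j<m$, the
flow $z_j\mapsto\rme^{2\pi\rmi q_jt/m}z_j$ on $S^{2k-1}$ has no period
in $(0,1]$. It descends to an incompressible action.

(4) If $L$ has an incompressible action, so has its product with any closed
manifold.
\end{ex}

Fix an incompressible action, generated by the vector field~$Y$, and an
invariant metric on $L$ with $|Y|=1$. On $T^*L$ consider the functions
\[ r(q,p)=|p|,\qquad \mu(q,p)=p(Y). \]
They Poisson commute and satisfy $|\mu|\leq r$. The Hamiltonian flow
$\phi_\mu^t$ is the lifted circle action; our convention is
$\omega(\,\cdot\,,X_H)=\rmd H$. Differentiation along the fibres shows that,
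at any point with $r>0$,
\begin{equation}
\label{eqn:dependent}
a\,\rmd\mu+b\,\rmd r=0,\;\;(a,b)\neq(0,0)\quad\Longrightarrow\quad
|a|=|b|\;\text{ and }\;\mu=\pm r.
\end{equation}
We identify $L$ with the section $\{r=1,\,\mu=-1\}$ of~$M$. From now on, an
\emph{orbit} of a Hamiltonian means a $1$-periodic orbit.

\begin{lem}
\label{lem:orbits}
There is a $\delta_0\in(0,1)$ with the following property. Let
$G=G(r,\mu)$ satisfy $|\partial_\mu G|\leq1$ and
$|\partial_rG|\leq\delta_0$, and let $k\in\Z$. Then the orbits
of $k\mu+G$ in $\{r>0\}$ of class $\gamma^k$ are the loops
$t\mapsto\phi_\mu^{kt}(z)$ with $z$ a critical point of~$G$.
\end{lem}

\begin{proof}
The flow line through $z$ is $\phi_\mu^{kt}\circ\phi^t_{a\mu+br}(z)$, where
$a=\partial_\mu G(z)$ and $b=\partial_rG(z)$. By homogeneity it
suffices to show that all contractible orbits of $aX_\mu+bX_r$ on $M$ are
constant if $|a|\leq1$ and $|b|$ is small. Suppose there were non-constant ones
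for $(a_\nu,b_\nu)\rightarrow(a,0)$. A subsequence converges to a contractible
orbit of $aX_\mu$, so $a=0$ by incompressibility. But a $C^1$-small vector
field on a closed manifold has no non-constant $1$-periodic orbits.
\end{proof}

\subsection{Floer cohomology of a Stein filling}
\label{subsection:setup}
Until the end of Section~\ref{subsection:local}, let $W$ be a Stein filling
of~$M$. Write $(\whW,\omega=\rmd\lambda)$ for its completion, $Z$ for the
Liouville vector field, and $S$ for the skeleton. We may assume the
plurisubharmonic function to be Morse. Then the compact set $S$
is a finite union of submanifolds of dimension at most~$n$;
see \cite[Chapter~11]{ciel12}. Its complement is the symplectisation of~$M$,
which we identify with $\{r>0\}\subset T^*L$, preserving Liouville forms. The
functions $r$ and $\mu$ extend continuously by zero over~$S$, and we may take
$W=\{r\leq1\}$. The pair $(W,M)$ is $2$-connected. Hence $\pi_1(W)=\pi$, and
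the standard trivialisation of the square of the canonical bundle
over $\{r\geq1\}$ extends over~$W$. This makes all Floer complexes on $\whW$
graded by~$\Z$.

On a punctured Riemann surface $(\Sigma,j)$ we consider Floer's equation
\[ (\rmd u-X_\KK)^{0,1}=0, \]
where $\KK$ is a $1$-form on $\Sigma$ with values in $C^\infty(\whW)$, and the
compatible almost complex structure $J$ may depend on the point of~$\Sigma$. We
call these data \emph{admissible} if, for large~$r$,
\[ \lambda=-\rmd r\circ J,\qquad \KK=\beta_0+\mu\beta_1+r\beta_2,\qquad
\rmd\beta_1=0,\qquad \rmd\beta_2\leq0, \]
with $\beta_i\in\Omega^1(\Sigma)$. In that region we have $\rmd r(X_\KK)=0$ and
$\lambda(X_\KK)=\mu\beta_1+r\beta_2$. Thus $\eta:=\rmd u-X_\KK$ satisfies
\begin{equation}
\label{eqn:max}
\lambda\circ\eta=-\rmd(r\circ u)\circ j,\qquad
\rmd(\lambda\circ\eta)=\tfrac12|\eta|^2\,\mathrm{vol}_\Sigma
-(r\circ u)\,\rmd\beta_2\geq0 .
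\end{equation}
So $r\circ u$ is subharmonic there, cf.~\cite{ritt16}, and the usual
compactness results hold.

A Hamiltonian with $H_t=a(t)\mu+b(t)r+c(t)$ for large $r$ is said to have
\emph{slope} $(a,b):=\int_0^1(a(t),b(t))\,\rmd t$. Suppose that
\[ |a-k|\leq1,\qquad 0\leq b\leq\delta_0,\qquad |a-k|\neq b. \]
By Lemma~\ref{lem:orbits} and \eqref{eqn:dependent}, the orbits of class
$\gamma^k$ then lie in a compact set. After a small, compactly supported
perturbation they are non-degenerate, and they generate the Floer cochain
complex $CF_k(H)$ over~$\Z$. Signs are defined by orientation lines
as in~\cite{abou15}. The action of a loop $z$ is
$\int H_t(z)\,\rmd t-\int z^*\lambda$; for an orbit this equals
\begin{equation}
\label{eqn:action}
\int_0^1(H_t-ZH_t)(z(t))\,\rmd t .
\end{equation}
Outputs are at $s=-\infty$, and the differential increases the action. We write
$CF_k^{>c}(H)$ for the subcomplex generated by the orbits of action greater
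than~$c$.

Thanks to \eqref{eqn:max}, the standard operations and their relations are
available; see \cite{abou15,ritt13} and, for the action
estimates,~\cite{schw00}. By continuation, the cohomology $HF_k(a,b)$ depends
only on the slope. There are associative pair-of-pants products
\[ *\co HF_k(a,b)\otimes HF_{k'}(a',b')\longrightarrow
HF_{k+k'}(a+a',b+b') \]
whenever the three groups are defined. For $0<b\leq\delta_0$ we have
$HF_0(0,b)=H^*(W)$, with $*$ the cup product, and multiplication by
$1\in HF_0(0,b)$ is the continuation map. Continuation along an admissible
linear homotopy from $H$ to $H'$ lowers the action by at most
$\int_0^1\sup(H_t-H'_t)\,\rmd t$.

We also use the complexes $\wtCF_k(H)$ over $\Z\pi$. They are generated by
orbits $z$ together with a lift of $z(0)$ to the universal cover, and
lifts are transported along the path $s\mapsto u(s,0)$. If we view the pair of
pants as the cylinder $\R\times S^1$ with one more puncture away from the line
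$\{t=0\}$, we obtain products $\wtHF\otimes HF\rightarrow\wtHF$.

\subsection{Whitehead torsion}
\label{subsection:torsion}
The complex $\wtCF_0(H)$ is finitely generated and free, and its basis is
well defined up to order and multiplication by $\pm\pi$. Call such a complex
\emph{simply acyclic} if it is acyclic and its torsion in $\Wh(\pi)$ vanishes.
Call it \emph{defined over $\Z$} if the differential is an integer matrix
for one of these bases. Torsion is additive in short exact sequences, and
the Whitehead group of the trivial group vanishes~\cite{miln66}. This
gives the following criterion.

\begin{lem}
\label{lem:algebra}
A based complex is simply acyclic if it has a filtration by based subcomplexes
whose successive quotients are acyclic and defined over~$\Z$.\qed
\end{lem}

Let $\mathcal H$ be the space of Hamiltonians with $H_t=a(t)\mu$ for
large~$r$, where $\int_0^1a(t)\,\rmd t=1$. The next lemma is a version of the
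invariance results in \cite{abkr18,poed}, and we recall the argument.

\begin{lem}
\label{lem:invariance}
If $\wtCF_0(H)$ is simply acyclic for one non-degenerate $H\in\mathcal H$,
then it is so for all of them.
\end{lem}

\begin{proof}
For fixed $H$, the continuation map between two choices of $J$ is unitriangular
with respect to the action, so the choice of $J$ is irrelevant.
Along a generic path in $\mathcal H$, every Hamiltonian has only finitely many
contractible orbits. It therefore suffices to compare non-degenerate
$H',H''$ that are close to one such Hamiltonian~$H$, using almost complex
structures close to a fixed one.

The actions of $H'$ and $H''$ cluster near the finitely many actions of~$H$.
Filter both complexes by these clusters. The continuation maps in both
directions, and the homotopies between their compositions and the identity,
lower the action by an arbitrarily small amount. They thus preserve
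the filtrations and induce homotopy equivalences of the
successive quotients. The cylinders that contribute to these quotients and to
the maps between them have arbitrarily small energy. By compactness, each of
them stays close to a single orbit of~$H$. Choose a lift of each orbit of $H$,
and lift the nearby orbits of $H'$ and $H''$ accordingly. Then
Lemma~\ref{lem:algebra} applies to the mapping cone of the continuation map,
and the claim follows from the additivity of torsion.
\end{proof}

\begin{prop}
\label{prop:morse}
If $\wtCF_0(H)$ is simply acyclic for some non-degenerate $H\in\mathcal H$,
then the inclusion $L\rightarrow W$ is a simple homotopy equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:invariance} we are free to choose~$H$. Let $h$ be a Morse
function on $\whW$ that equals $\mu$ on $\{r\geq1\}$. Take a time-independent
$J$, with $\lambda=-\rmd r\circ J$ on $\{r\geq1\}$, for which the gradient flow
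of $h$ is Morse--Smale. For small $\kappa>0$ set $H=\kappa h$ on $\{r\leq2\}$
and $H=\sigma(r)\mu$ on $\{r\geq2\}$, where $\sigma$ increases from $\kappa$ to
$1$ with $0\leq r\sigma'\leq\delta_0$. The function $\sigma\mu$ has no critical
points: its $Z$-derivative $(\sigma+r\sigma')\mu$ vanishes only for $\mu=0$,
and there its differential is $\sigma\,\rmd\mu$. By Lemma~\ref{lem:orbits},
the contractible orbits of $H$ are the critical points of~$h$.

A Floer cylinder $u$ between two of them stays in~$W$. Indeed, let
$R\in(1,2)$ be a regular value of $r\circ u$ and
$\Sigma'=\{r\circ u\geq R\}$. By Stokes's theorem and the first identity
in~\eqref{eqn:max}, the energy of $u|_{\Sigma'}$ is
\[ \int_{\partial\Sigma'}\bigl(u^*\lambda-H(u)\,\rmd t\bigr)
=-\int_{\partial\Sigma'}\rmd(r\circ u)\circ j. \]
This is the integral of the outer normal derivative of $r\circ u$, which is
negative unless $\Sigma'$ is empty. It now follows from \cite[Section~7]{saze92}
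that for small $\kappa$ the complex $\wtCF_0(H)$ is the Morse cochain complex
of $h$ over~$\Z\pi$.

Along the gradient flow of $h$ in $\{r\geq1\}$ we have $\dot r=\mu$ and
$\dot\mu>0$. So this flow enters $W$ through $M\cap\{\mu<0\}$, leaves through
$M\cap\{\mu>0\}$, and touches $W$ from the outside along $M\cap\{\mu=0\}$.
The Morse complex is therefore the cochain complex of a handle decomposition of
$W$ relative to $M\cap\{\mu\leq0\}$. The latter is a disc bundle over~$L$.
Since $L\rightarrow W$ is an isomorphism on $\pi_1$, and the dual of a simply
acyclic complex is simply acyclic, the proposition follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Holomorphic curves and Floer trajectories}
\label{sec:curves}
\subsection{Two invertible classes}
\label{subsection:units}
On $T^*L$ the following statement is a consequence of the circle action.
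We transfer it to $\whW$ by choosing Hamiltonians for which the relevant curves
cannot reach~$W$.

\begin{prop}
\label{prop:units}
For $0<\delta\leq\delta_0/4$ there are classes
$x_\pm\in HF_{\pm1}(\pm1,\delta)$ with
$x_-*x_+=1\in HF_0(0,2\delta)=H^*(W)$.
\end{prop}

\begin{proof}
All choices below are made simultaneously on $\whW$ and on $T^*L$, in such a
way that they agree on $\{r\geq1\}$.

\vspace{1mm}

\emph{Step 1: The Hamiltonians.}
For $R_0$ large, choose smooth functions $w$, $\sigma$, $\psi$ of one variable
as follows.
\begin{itemize}
\item $w=3$ for $r\leq2$, $|w'|\leq\delta$, and $w(r)=\delta(r-R_0)-1$ for
$r\geq R_0$.
\item $\sigma=1$ for $r\leq R_0$, $\sigma=0$ for large $r$, and
$-\delta<r\sigma'\leq0$.
\item $\psi=0$ on $(-\infty,0]$, $0<\psi'\leq1$ on $(0,\infty)$, and
$\psi(s)=s-\frac12$ for $s\geq1$.
\end{itemize}
Define
\[ \ell_\pm=w(r)\mp\sigma(r)\mu,\qquad G_\pm=\psi\circ\ell_\pm,\qquad
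H_\pm=\pm\mu+G_\pm. \]
For $r\leq2$ we have $H_\pm=\frac52$, so $H_\pm$ is a smooth Hamiltonian
on $\whW$ of slope $(\pm1,\delta)$.

We claim that $\ell_+$ has no critical point with $\ell_+>0$. For $r\leq R_0$
this follows from \eqref{eqn:dependent}, and where $\sigma=0$ we have
$\rmd\ell_+=\delta\,\rmd r$. At any other critical point, $r\geq R_0$ and
$\mu=\pm r$ by~\eqref{eqn:dependent}, so that
\[ 0=Z\ell_+/r=\delta\mp(\sigma+r\sigma'). \]
For $\mu=-r$ the right-hand side is positive. For $\mu=r$, the inequality
$\ell_+>0$ gives $\sigma r<w<\delta r$, and it is positive again. This proves
the claim. The same holds for $\ell_-$ by symmetry.

The critical points of $G_\pm$ are therefore its zeros. By
Lemma~\ref{lem:orbits} and~\eqref{eqn:action}, all orbits of $H_\pm$ of class
$\gamma^{\pm1}$ lie in the compact set $\{G_\pm=0\}\subset\{r>2\}$, and they
have action zero. Choose perturbations $H_{\pm,\nu}\rightarrow H_\pm$,
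supported near this set, that make these orbits non-degenerate.

\vspace{1mm}

\emph{Step 2: The output.}
The sum $K:=H_++H_-=G_++G_-$ is non-negative and vanishes to infinite order
along its zero set. It satisfies $|\partial_\mu K|\leq1$, since
$\partial_\mu G_+$ and $\partial_\mu G_-$ have opposite signs, and
$|\partial_rK|\leq4\delta$. So its contractible orbits are its critical points.
Moreover, $K$ vanishes near any point $z_0$ with $r=R_0$ and $\mu=0$. Fix such
a point.

Let $g\geq0$ be a Morse function with $g^{-1}(0)=\{z_0\}$ and $g=r$ at
infinity. Let $\hat g\geq 0$ be obtained by cutting off $g$ at a large radius,
and set $K_\nu=K+\kappa_\nu\hat g$ with $\kappa_\nu\searrow0$. Then
$K_\nu\geq\kappa_\nu g$ for large~$\nu$, with equality near~$z_0$.

For large $\nu$, all contractible orbits of $K_\nu$ other than $z_0$ have
positive action. To see this, take a convergent sequence of such orbits. If the
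limit is a critical point with $K>0$, the claim is clear. Otherwise the orbits
lie in a small ball on which $K_\nu$ is $C^2$-small, so they are constant,
with action $K_\nu>0$. By a further small non-negative perturbation away
from $z_0$ we make $K_\nu$ non-degenerate and retain these properties.

As $z_0$ has the lowest action, its coefficient defines a homomorphism
\[ e\co HF_0(K_\nu)\longrightarrow\Z. \]
We have $e(1)=\pm1$. Indeed, the unit in the Morse complex
$CF_0(\kappa_\nu g)$ is the sum of the local minima. In the monotone
continuation from $\kappa_\nu g$ to $K_\nu$, the only solution with output
$z_0$ is the constant one, and it is regular.

\vspace{1mm}

\emph{Step 3: Confinement.}
On the pair of pants $\Sigma$, let $\beta_\pm$ be a closed $1$-form that equals
$\rmd t$ on the output end and on the input end labelled $\pm$, and that
vanishes on the other input end. The form $\KK=H_-\beta_-+H_+\beta_+$ is
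admissible, and its curvature vanishes because $\{H_-,H_+\}=0$. We compute
\[ *\co CF_{-1}(H_{-,\nu})\otimes CF_1(H_{+,\nu})\longrightarrow
CF_0(K_\nu) \]
with regular data $(\KK_\nu,J_\nu)$ converging to $(\KK,J)$ for some fixed~$J$.
Consider the Floer cylinders of $H_{\pm,\nu}$ in the class $\gamma^{\pm1}$, and
the pairs of pants with output~$z_0$. Their energies tend to zero uniformly,
since the actions at all ends and the curvature do. We claim that for large
$\nu$ none of them meets $\{r\leq1\}$.

Suppose that $r(u_\nu(\zeta_\nu))\leq1$ for a sequence of such curves.
There is no bubbling, as $\omega$ is exact. After recentring at $\zeta_\nu$,
a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a solution $u$ of energy
zero on $\Sigma$ or on a cylinder. The unperturbed Hamiltonian vector fields
vanish on $\{r\leq2\}$, so $u$ is a constant in $\{r\leq1\}$. Since
$\gamma\neq1$, this is possible only if the $u_\nu$ are pairs of pants and
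$\zeta_\nu=(s_\nu,t_\nu)$ escapes along the output end. In that case the action
of $u_\nu(s_\nu,\,\cdot\,)$ tends to $K|_{\{r\leq1\}}=5$. But this action
is at most that of~$z_0$, which is zero. The claim follows.

Fix a large~$\nu$. We have shown that the graded complexes
$CF_{\pm1}(H_{\pm,\nu})$ and the pairing $e(\,\cdot*\cdot\,)$ between them
are the same for $\whW$ as for $T^*L$.

\vspace{1mm}

\emph{Step 4: The computation in $T^*L$.}
On $T^*L$ the flow $\phi_\mu^t$ is globally defined, and it preserves $\lambda$
and~$r$. Choose $\vartheta\co\Sigma\rightarrow\R/\Z$ equal to $\pm t$ on the
input ends and to $0$ on the output end. As in~\cite{seid97}, the substitution
$u\mapsto\phi_\mu^{-\vartheta}(u)$ turns our Floer equation into one with
admissible data whose input slopes are $(0,\delta)$, and whose inputs are
contractible. It comes from an automorphism of the symplectic fibration
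$\Sigma\times T^*L$, so it also identifies the linearised operators and
orientation lines. Hence it identifies our product with the cup product on
$H^*(T^*L)$. In particular, for $T^*L$ there are homogeneous cocycles $x_\pm$
with $[x_-]*[x_+]=1$.

By Step~3, the $x_\pm$ are also cocycles for $\whW$. Their product there has
degree zero, so it is $m\cdot1$ for some $m\in\Z$, and $e$ takes the value
$\pm1$ on it. Thus $m=\pm1$, and we adjust the sign of~$x_+$.
\end{proof}

\subsection{Boundary depth}
\label{subsection:depth}
Fix an almost complex structure $J_0$ with $\lambda=-\rmd r\circ J_0$ on
$\{r\geq2\}$, and measure lengths in the associated metric.

\begin{lem}
\label{lem:f}
There are arbitrarily $C^\infty$-small functions $f$, supported in $\{r<2\}$,
such that the compact set
\[ P:=\{z\in S\co\phi_f^1(z)\in S\} \]
is at most countable.
\end{lem}

\begin{proof}
Take a finite-dimensional space of functions supported in $\{r<2\}$ whose
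Hamiltonian vector fields span $T_z\whW$ for all $z\in S$. Near the origin of
this space, $f\mapsto\phi^1_f(z)$ is a submersion for all $z\in S$. By Sard's
theorem, for almost every small $f$ the image under $\phi_f^1$ of each stratum
of $S$ is transverse to every stratum of~$S$. As the strata have dimension at
most~$n$, the set $P$ is then a finite union of $0$-dimensional manifolds.
\end{proof}

We fix such an $f$, so small that its time-one flow lines are shorter than half
the length of any non-contractible loop in $\{r\leq2\}$.
Choose $\chi\co[0,\infty)\rightarrow[0,1]$ with $\chi=0$ near $0$, $\chi=1$ on
$[1,\infty)$, and $0\leq\chi'\leq2$. Choose a function $\rho\geq0$ on $\R/\Z$
with support in $(0,\frac12)$ and integral~$1$. For $0<\eps<1$ set
\[ \mu_\eps=\chi(r/\eps)\,\mu,\qquad r_\eps=\chi(r/\eps)\,r,\qquad
F^\eps_t=\rho(t)\,\mu_\eps+\rho(t-\tfrac12)\,f. \]
These are smooth functions on $\whW$, and $F^\eps\in\mathcal H$. When we speak
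of the Floer complex of $F^\eps$, we use a non-degenerate perturbation
supported in $\{r<2\}$, chosen sufficiently small after $\eps$ has been fixed.
We also use a regular $J$ that is close to $J_0$ and equal to it on
$\{r\geq2\}$. All Floer cylinders in the trivial class then lie in $\{r\leq2\}$.

The next lemma bounds the boundary depth, in the sense of Usher~\cite{ushe11},
of this complex.

\begin{lem}
\label{lem:depth}
For every $c\in\R$, the map
$\wtHF{}_0^{>c}(F^\eps)\rightarrow\wtHF{}_0^{>c-12\eps}(F^\eps)$ induced by
inclusion is zero.
\end{lem}

\begin{proof}
Given $\eps$, choose $0<\delta<\min\{\eps/6,\delta_0/4\}$ so small that
\[ E_t:=\delta\rho(t)\,r_\eps+\rho(t-\tfrac12)\,f \]
has no non-contractible orbits. This is possible by the choice of $f$, and
because closed geodesics on $L$ cannot be arbitrarily short.

Put $K_\pm=\pm\mu_\eps+\delta r_\eps$. For $K=a\mu_\eps+br_\eps$ with
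$|a|,|b|\leq1$ we have
\begin{equation}
\label{eqn:small}
|K-ZK|=(r/\eps)\,\chi'(r/\eps)\,|a\mu+br|\leq4\eps .
\end{equation}
By \eqref{eqn:action}, the entire Floer complexes of $\rho K_\pm$ and of
$2\delta\rho r_\eps$ lie above the action level $-5\eps$. So the classes $x_\pm$
of Proposition~\ref{prop:units} belong to $HF_{\pm1}^{>-5\eps}(\rho K_\pm)$, and
$x_-*x_+=1$ holds in $HF_0^{>-10\eps}(2\delta\rho r_\eps)$.

To multiply by $x_-$, we use the cylinder punctured at $(0,\frac14)$ and
the form $F^\eps_t\,\rmd t+K_-\beta$. Here $\beta$ is a closed $1$-form supported
in $\{0<t<\frac12\}$ that vanishes for $s\gg0$, and equals $\rho(t)\,\rmd t$
both for $s\ll0$ and in cylindrical coordinates at the puncture. These data are
admissible. Their curvature vanishes, because $F^\eps_t$ and $K_-$ Poisson
commute for $0<t<\frac12$. The other products, and the homotopy that proves
associativity, are defined by flat data of the same kind. Hence actions add,
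up to arbitrarily small errors from the perturbations, which we suppress.
We obtain
\[ \wtHF{}_0^{>c}(F^\eps)\xrightarrow{\;*x_-\;}
\wtHF{}_{-1}^{>c-5\eps}(E)\xrightarrow{\;*x_+\;}
\wtHF{}_0^{>c-10\eps}(F^\eps+2\delta\rho r_\eps). \]
The composition is multiplication by $1$, that is, the monotone continuation
map. It is zero, since $E$ has no orbits of class~$\gamma^{-1}$.

It remains to return to the slope $(1,0)$. Choose a function $g(r)$ with
$g=0$ for $r\leq2$, $0\leq g'\leq1$, and $g=r-3$ for large~$r$. Set
$F'=F^\eps+2\delta\rho g$. As $r_\eps-g\leq3$, continuation from
$F^\eps+2\delta\rho r_\eps$ to $F'$ lowers the action by at most
$6\delta<\eps$. So the monotone continuation map
\[ \wtHF{}_0^{>c}(F^\eps)\longrightarrow\wtHF{}_0^{>c-12\eps}(F') \]
is zero. By Lemma~\ref{lem:orbits} and \eqref{eqn:dependent}, neither $F^\eps$
nor $F'$ has a contractible orbit in $\{r\geq2\}$, and elsewhere the two
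Hamiltonians agree. The monotone continuation
$\wtCF_0(F^\eps)\rightarrow\wtCF_0(F')$ is therefore unitriangular, and thus
an isomorphism of filtered complexes. The lemma follows.
\end{proof}

\subsection{Cylinders of small energy}
\label{subsection:local}
For $t\in[\frac12,1]$ let $\Psi_t$ be the flow of $\rho(t-\frac12)f$ that starts
at the identity for $t=\frac12$. Thus $\Psi_1=\phi_f^1$. The point of the next
lemma is that $\hbar$ does not depend on~$\eps$.

\begin{lem}
\label{lem:local}
For every open neighbourhood $\Omega$ of $P$ there are $\hbar,\eps_0>0$ such
that the following statements hold for $\eps<\eps_0$.
\begin{itemize}
\item[(1)] Every contractible orbit $z$ of $F^\eps$ satisfies
$\Psi_t^{-1}(z(t))\in\Omega$ for all $t\in[\frac12,1]$.
\item[(2)] For every Floer cylinder $u$ between such orbits with energy less
than $\hbar$ there is a $t_*\in[\frac12,1]$ with
$\Psi_{t_*}^{-1}(u(s,t_*))\in\Omega$ for all $s\in\R$.
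\end{itemize}
\end{lem}

\begin{proof}
Choose $d>0$ such that $\Omega$ contains the $2d$-neighbourhood of~$P$. We
first show that there are $\kappa,\eps_0>0$ such that, for $\eps<\eps_0$ and
every contractible loop $z$ in $\{r\leq2\}$,
\begin{equation}
\label{eqn:PS}
\|\dot z-X_{F^\eps}(z)\|_{L^2}\leq2\kappa\quad\Longrightarrow\quad
\dist\bigl(\Psi_t^{-1}(z(t)),P\bigr)<d\;\text{ for all }t\in[\tfrac12,1].
\end{equation}
Here $F^\eps$ is the unperturbed Hamiltonian.

If not, there are $\eps_\nu\rightarrow0$ and contractible loops $z_\nu$ that
violate the conclusion, while the $L^2$-norms tend to zero. On $[\frac12,1]$ the
Hamiltonian does not depend on~$\eps$. So a subsequence converges there
uniformly to $t\mapsto\Psi_t(y)$ for some $y\notin P$. One of the points
\[ y=\lim z_\nu(\tfrac12),\qquad \phi_f^1(y)=\lim z_\nu(0) \]
then lies outside~$S$. Its orbit under $\phi_\mu^t$ is a compact subset of
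$\whW\setminus S$, and $\mu_{\eps_\nu}=\mu$ on a fixed neighbourhood of this
orbit for large~$\nu$. By Gronwall's inequality, applied forwards or backwards
in time, $z_\nu|_{[0,1/2]}$ converges uniformly to a parametrisation of that
orbit. Thus $z_\nu$ converges to the concatenation of a loop of class $\gamma$
and a closed time-one flow line of~$f$. The latter is contractible by the
choice of~$f$. This contradicts $\gamma\neq1$ and proves~\eqref{eqn:PS}.

We may assume that the perturbation changes $X_{F^\eps}$ by less than
$\kappa/2$, and that $J$ is close to~$J_0$. Then (1) is immediate, and
the conclusion of \eqref{eqn:PS} holds for the loop $u(s,\,\cdot\,)$ unless $s$
belongs to
\[ B:=\{s\in\R\co\|\partial_su(s,\,\cdot\,)\|_{L^2}>\kappa\}. \]
If the energy of $u$ is less than $\hbar$, then
$\iint|\partial_su|^2\,\rmd s\,\rmd t\leq2\hbar$. So $B$ has measure at most
$2\hbar/\kappa^2$, and there is a $t_*\in[\frac12,1]$ with
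$\int_\R|\partial_su(s,t_*)|^2\,\rmd s\leq4\hbar$. The Cauchy--Schwarz
inequality gives
\[ \int_B|\partial_su(s,t_*)|\,\rmd s\leq3\hbar/\kappa. \]
Let $C$ be a common Lipschitz constant of the $\Psi_t^{-1}$, and take
$\hbar<\kappa d/(3C)$. The path $s\mapsto\Psi_{t_*}^{-1}(u(s,t_*))$ is
within distance $d$ of $P$ for $s\notin B$, and its total length over $B$ is
less than~$d$. This proves~(2).
\end{proof}

\subsection{Holomorphic annuli}
\label{subsection:annuli}
In this and the next subsection, $L=Q\times S^1$ and $(W,\omega)$ is any
symplectically aspherical filling of~$M$. Put $V=T^*Q$, and use coordinates
$(v,\mu,\theta)$ on $T^*L=V\times\R\times S^1$, so that $r^2=|v|^2+\mu^2$.
After attaching a collar and rescaling $\omega$, we may write the completion as
$\whW=W\cup_M\{r\geq1\}$.

The following is the degree argument of \cite{gkz,bgm}, applied to annuli as
in~\cite{bgm}, but with local coefficients.

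\begin{prop}
\label{prop:annuli}
If $\gamma$ is not null-homotopic in $W$, then $H_*(W,L;\mathcal B)=0$ for
every local coefficient system $\mathcal B$ on~$W$.
\end{prop}

\begin{proof}
Cut $\whW$ at $\mu=\pm3$ and collapse the $\theta$-circles there.
This yields a symplectic manifold $\overline W$ that agrees with
$V\times\CP^1$ outside~$W$, where $\mu=-3$ and $\mu=3$ correspond to $0$
and~$\infty$. Fix a third point $\varrho\in\CP^1$ with $\mu>2$, and write
$V_z=V\times\{z\}$ for $z\in\{0,\varrho,\infty\}$. Let $J$ be generic on
$\Int(W)$ and of the form $J_V\oplus\rmi$ elsewhere, with $J_V$ cylindrical on
$\{|v|\geq1\}$. Let $\MM$ be the space of holomorphic spheres
$u\co\CP^1\rightarrow\overline W$ homologous to $\{v\}\times\CP^1$, $|v|>1$,
with $u(z)\in V_z$ for $z\in\{0,\varrho,\infty\}$. These spheres are simple.
As in \cite[Section~3.1]{gkz} and \cite[Section~2]{bgz}, $\MM$ is an
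oriented manifold of dimension $2n-2$, and by the maximum principle every
$u\in\MM$ that meets $\{|v|>1\}$ has the form $z\mapsto(v,z)$. Let $\MM'$ be
obtained from $\MM$ by removing those spheres with $|v|>2$.

We claim that $\MM'$ is compact. No non-constant component of a Gromov limit
is contained in one of the exact hypersurfaces~$V_z$. By positivity of
intersections, each $V_z$ is therefore met by exactly one such component, once
and transversely. A non-constant component that misses $V_0$ and $V_\infty$
would contradict the asphericity of~$\whW$. A component that meets only one of
them would, after removal of a small disc, give a null-homotopy of
$\gamma^{\pm1}$ in~$\whW$. So there is only one non-constant component. It meets
the three disjoint hypersurfaces in three distinct points, and the claim follows.

Let $W'\subset\whW$ be the compact region bounded by $|v|=2$ and $|\mu|=2$,
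and let $\partial_-W'$ be its face $\mu=-2$. The pair $(W',\partial_-W')$ is
homotopy equivalent to $(W,L)$. Every $u\in\MM'$ maps $\C^*$ to~$\whW$. By
compactness there is a round annulus $A\subset\C^*$ such that, for all
$u\in\MM'$, we have $\mu\circ u<-2$ on the inner boundary $\partial_-A$ and
$\mu\circ u>2$ on the outer one. Evaluation, followed by truncation of $\mu$ to
$[-2,2]$, defines a map
\[ \ev\co\MM'\times A\longrightarrow W'. \]
It sends $\MM'\times\partial_-A$ to $\partial_-W'$, and the rest of the
boundary to the union $\partial_+W'$ of the other faces. It has degree one, as
one sees over the points with $1<|v|<2$ and $|\mu|<2$.

By Poincar\'e--Lefschetz duality, any class in
$H_*(W',\partial_-W';\mathcal B)$ can be written as
\[ \alpha\cap[W']=\ev_*\bigl(\ev^*\alpha\cap[\MM'\times A]\bigr),\qquad
\alpha\in H^*(W',\partial_+W';\mathcal B). \]
The class in brackets lies in
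$H_*(\MM'\times A,\MM'\times\partial_-A;\ev^*\mathcal B)$. This group is zero,
because $A$ deformation retracts onto $\partial_-A$.
\end{proof}

\subsection{The circle factor survives}
\label{subsection:survive}
We now use $S^1$-equivariant Floer cohomology over $\Q$, graded modulo~$2$;
see \cite{booa17} and \cite[Sections 2 and~3]{zhouII}. The Floer complex $C$
of a Hamiltonian is an \emph{$S^1$-complex}: it carries operators
$D_0,D_1,\ldots$, where $D_0$ is the differential and $D_i$ counts Floer
cylinders for data parametrised by gradient lines in~$\CP^i$. Its equivariant
cohomology $H_{S^1}(C)$ is the cohomology of
$C\otimes\Q[\mathsf u^{\pm1}]/\mathsf u\Q[\mathsf u]$ with the differential
$\sum_i\mathsf u^iD_i$. There is a natural map $H(C)\rightarrow H_{S^1}(C)$.
We need the following known consequence of the theorems of Viterbo and
Goodwillie.

\begin{thm}[{\cite[Section~6]{frpa17}, see also \cite{zhouII}}]
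\label{thm:dilation}
If $Q$ is closed, oriented and rationally inessential, then the unit maps to
zero in the $S^1$-equivariant symplectic cohomology of $T^*Q$ over~$\Q$.
\end{thm}

No spin assumption is needed here. If $w_2(Q)$ vanishes on $\pi_2(Q)$, the
local system in Viterbo's theorem~\cite{abou15} is trivial over the contractible
loops. Otherwise the rational symplectic cohomology of $T^*Q$ is
zero~\cite{afo17}.

\begin{prop}
\label{prop:survive}
If $Q$ is orientable and rationally inessential, then the class
$[\rmd\theta]\in H^1(L;\Q)$ extends over~$W$. In particular, $\gamma$ is not
null-homotopic in~$W$.
\end{prop}

\begin{proof}
Let $K_0$ be a $C^2$-small Morse function on $V$ that equals a small positive
multiple of $|v|$ for $|v|\geq1$. By Theorem~\ref{thm:dilation} there is a
non-degenerate Hamiltonian $K_1\geq K_0$, equal to $K_0$ on $\{|v|\leq3\}$ and
linear in $|v|$ at infinity, such that the unit maps to zero in
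$H_{S^1}(CF(K_1))$. Let $h$ be a $C^2$-small Morse function on $\R\times S^1$
with exactly two critical points, both on $\{\mu=-4\}$, and with
$h=\kappa|\mu+4|$ for $|\mu+4|\geq1$, where $\kappa>0$.

For $i=0,1$ set $H_i=K_i+h$ on $\{r\geq2\}$, and extend both Hamiltonians over
the rest of $\whW$ by the same Morse function. We may assume that $H_0$ has been
scaled to be $C^2$-small before $K_1$ is chosen. The orbits of $H_i$ are of two
kinds. The \emph{inner} ones are the critical points in the complement of
$\{r\geq2\}$. The \emph{outer} ones are products of an orbit of $K_i$ with a
critical point of~$h$.

Let $C_i$ be the $S^1$-complex generated by the orbits of $H_i$ that are
contractible in~$\whW$. Asphericity makes their action well defined and excludes
bubbling. On $\{r\geq2\}$ we take all data, including those for a monotone
continuation $C_0\rightarrow C_1$, to be split, with $h$ and the standard complex
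structure on the factor $\R\times S^1$. The maximum principle then holds for
$|v|$ and for $|\mu|$ separately.

We claim that a solution $u$ whose output is outer lies in $\{\mu\leq-3\}$.
Choose a regular value $c\in(-3,-2)$ of $\mu\circ u$, and let
$\Sigma'\subset\R\times S^1$ be the preimage of the part $\{\mu\leq c\}$ of
the end. Along $\partial\Sigma'$, Floer's equation gives
\[ -\rmd(\mu\circ u)\circ j=u^*\rmd\theta-\kappa\,\rmd t. \]
By Stokes's theorem, $\int_{\partial\Sigma'}u^*\rmd\theta=0$, since $\theta$ is
constant on outer orbits. Likewise, $\int_{\partial\Sigma'}\rmd t$ equals $0$ if
the input is outer, and $1$ if it is inner. So the integral of the left-hand
side over $\partial\Sigma'$ is non-positive. Its integrand is the outer normal
derivative of $\mu\circ u$, which is positive. Hence
$\partial\Sigma'=\emptyset$, and the claim follows as $c\searrow-3$.

Consequently the inner orbits span an $S^1$-subcomplex $U_i\subset C_i$, and
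continuation maps $U_0$ to $U_1$. Solutions with inner output can be made regular
by a perturbation in the complement of $\{r\geq2\}$. Solutions with outer output
are exactly the pairs of a solution in $V$ and a gradient line of~$h$. They are
regular for generic data on~$V$. The Morse differential of $h$ vanishes, and for
the higher operators and the continuation maps a pair is rigid only if its
gradient line is constant. So we have exact sequences of $S^1$-complexes
\begin{equation}
\label{eqn:ses}
0\longrightarrow U_i\longrightarrow C_i\longrightarrow
CF'(K_i)\otimes H^*(S^1;\Q)\longrightarrow0,
\end{equation}
compatible with continuation. Here $CF'(K_i)$ is the direct summand of
$CF(K_i)$ given by the free homotopy classes that become trivial in~$\whW$.

For $i=0$ we use time-independent data. Then \eqref{eqn:ses} consists of Morse
complexes with trivial higher operators, and it induces the cohomology sequence
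of the pair $(\whW,\{\mu\leq-3\})\simeq(W,L)$. In particular, the map
\[ H^*(W,L;\Q)=H(U_0)\longrightarrow H_{S^1}(U_0) \]
is injective. The non-equivariant continuation map $U_0\rightarrow U_1$ is
unitriangular with respect to the action, because the homotopy is monotone and
constant near the inner orbits. Filtering by powers of $\mathsf u$, we see that
$H_{S^1}(U_0)\rightarrow H_{S^1}(U_1)$ is an isomorphism.

The obstruction to extending $[\rmd\theta]$ is the image of
$1\otimes[\rmd\theta]$ in $H^2(W,L;\Q)$ under the connecting homomorphism. By the
choice of $K_1$, the class $1\otimes[\rmd\theta]$ maps to zero in
$H_{S^1}(CF'(K_1))\otimes H^*(S^1;\Q)$. By naturality of the connecting
homomorphism, the obstruction maps to zero in $H_{S^1}(U_1)$. As
$H^*(W,L;\Q)$ injects into this group, the obstruction vanishes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
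\section{Proof of the main theorem}
\label{sec:proof}
\subsection{Homotopy type and simple homotopy type}
\label{subsection:homotopy}
We begin with Stein fillings.

\begin{thm}
\label{thm:simple}
If $L$ has an incompressible circle action and $W$ is a Stein filling of
$ST^*L$, then the inclusion $L\rightarrow W$ is a simple homotopy equivalence.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:morse} it suffices to show that $\wtCF_0(F^\eps)$ is
simply acyclic for some~$\eps$.

The set $P$ of Lemma~\ref{lem:f} is compact and countable, hence totally
disconnected. So it is covered by finitely many pairwise disjoint open sets, each
contained in a coordinate ball. Let $\Omega$ be their union, and choose a section
of the universal covering over~$\Omega$. Let $\hbar$ be the constant that
Lemma~\ref{lem:local} provides for~$\Omega$.

Consider the function
\[ A_f(y)=\int_0^1(f-Zf)\bigl(\phi_f^t(y)\bigr)\,\rmd t. \]
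The set $A_f(P)\subset\R$ is compact and countable. We can therefore choose
numbers $c_0<c_1<\dots<c_m$ outside it, with $A_f(P)\subset(c_0,c_m)$ and
$c_{i+1}-c_i<\hbar$.

By \eqref{eqn:action} and \eqref{eqn:small}, the action of a contractible orbit
$z$ of $F^\eps$ differs from $A_f(z(\frac12))$ by at most $5\eps$, allowing for
the perturbation. By Lemma~\ref{lem:local}~(1), applied to smaller and smaller
neighbourhoods of~$P$, the distance from $z(\frac12)$ to $P$ tends to zero
uniformly as $\eps\rightarrow0$. Hence, for small $\eps$, all actions lie in
$(c_0,c_m)$, and none lies in an interval $[c_i-12\eps,c_i]$. The map in
Lemma~\ref{lem:depth} for $c=c_i$ is then the identity. So each complex
$\wtCF{}_0^{>c_i}(F^\eps)$ is acyclic, and so is each quotient
\[ \wtCF{}_0^{>c_i}(F^\eps)\big/\wtCF{}_0^{>c_{i+1}}(F^\eps). \]

Lift the isotopy $\Psi_t$ to the universal cover, starting at the identity. Lift
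each contractible orbit $z$ in such a way that the corresponding lift of the path
$\Psi_t^{-1}(z(t))$, $t\in[\frac12,1]$, lies in the chosen section over~$\Omega$.
The differential of each quotient counts cylinders of energy less than~$\hbar$.
By Lemma~\ref{lem:local}~(2), each of them lifts to a cylinder between the
chosen lifts of its ends. So the quotients are defined over~$\Z$, and
Lemma~\ref{lem:algebra} completes the proof.
\end{proof}

\begin{thm}
\label{thm:acyclic}
Under the assumptions of Theorem~\ref{thm:main}~(b), the inclusion
$L\rightarrow W$ is an isomorphism on homology, and it is surjective on $\pi_1$
with perfect kernel. If the kernel is trivial, the inclusion is a homotopy
equivalence.
\end{thm}

\begin{proof}
Assumption (i) implies (iii) by Proposition~\ref{prop:survive}. Under
assumption~(ii), \cite[Theorem~2.7]{gkz} says that $L\rightarrow W$ is an
isomorphism on integral homology for every symplectically aspherical
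filling~$W$. This again implies~(iii). So Proposition~\ref{prop:annuli}
applies in all cases.

With $\mathcal B=\Z$ we get the statement about homology. With
$\mathcal B=\Z[\pi_1(W)]$ we find that the preimage $L'$ of $L$ in the universal
cover $\widetilde W$ satisfies $H_*(\widetilde W,L')=0$. So $L'$ is connected,
which means that $\pi_1(L)\rightarrow\pi_1(W)$ is onto. The kernel is
$\pi_1(L')$, and it is perfect since $H_1(L')=H_1(\widetilde W)=0$. If it is
trivial, Whitehead's theorem applies.
\end{proof}

\subsection{Diffeomorphism type}
\label{subsection:diffeo}
The last step uses the cobordism from \cite{bgz,gkz}. Push $L\subset M$ a little
into the interior of~$W$, and let $W_0$ be a closed tubular neighbourhood of it.
The normal bundle of a section of $T^*L$ is isomorphic to $T^*L$, so $W_0$ is
diffeomorphic to $DT^*L$. Set $X=W\setminus\Int(W_0)$.

\begin{lem}
\label{lem:cobordism}
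If $L\rightarrow W$ is a homotopy equivalence, then $\Int(W)$ is diffeomorphic
to $T^*L$. If it is a simple homotopy equivalence, then $W$ is diffeomorphic to
$DT^*L$.
\end{lem}

\begin{proof}
Since $L$ has codimension $n\geq3$, the inclusions $X\rightarrow W$,
$\partial W_0\rightarrow W_0$ and $L\rightarrow M$ are isomorphisms on~$\pi_1$.
Hence so are $\partial W_0\rightarrow X$ and $M\rightarrow X$. By excision, the
pairs $(X,\partial W_0)$ and $(W,W_0)$ have the same based cellular chain complex
over $\Z\pi$, and this complex is acyclic. By Poincar\'e duality, the complex of
$(X,M)$ is acyclic as well. So $X$ is an $h$-cobordism of dimension $2n\geq6$,
and its torsion is that of $L\rightarrow W$.

For any such $h$-cobordism, $X\setminus M$ is diffeomorphic to
$\partial W_0\times[0,1)$ by~\cite{stal65}. This gives the first statement. The
second follows from the $s$-cobordism theorem~\cite{miln66}.
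\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Theorem~\ref{thm:simple} and Lemma~\ref{lem:cobordism}.
Part (b) follows from Theorem~\ref{thm:acyclic} and the same lemma. Here we use
that a perfect subgroup of $\pi_1(Q)\times\Z$ is contained in $\pi_1(Q)$, and
that every homotopy equivalence is simple if $\Wh(\pi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For $\dim Q\geq2$, apply Theorem~\ref{thm:main}~(a) to the rotation of the circle
factor. The case $Q=S^1$ is Wendl's theorem~\cite{wend10}.
\end{proof}

Abouzaid--Kragh~\cite{abkr18} showed that the symplectic structure of the
cotangent bundle distinguishes lens spaces. Our result shows that the
contact boundary suffices.

\begin{cor}
\label{cor:lens}
Suppose that $L$ has an incompressible circle action, and that $L'$ is a closed
manifold with $ST^*L'$ contactomorphic to $ST^*L$. Then $L'$ is simple homotopy
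equivalent to~$L$. In particular, two lens spaces with contactomorphic unit
cotangent bundles are diffeomorphic.
\end{cor}

\begin{proof}
After composing with the fibrewise antipodal map if necessary, the
contactomorphism preserves coorientations. Then $DT^*L'$ is a Stein filling of
$ST^*L$, so it is diffeomorphic to $DT^*L$. A disc bundle has the simple homotopy
type of its base. Finally, simple homotopy equivalent lens spaces are
diffeomorphic \cite[\S12]{miln66}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
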